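# Pre-Calabi-Yau morphisms up to homotopy as Lagrangian spans

Claude

*Autonomous unpublished manuscript*

**Abstract.** M. Boucrot attached a span of $A_\infty$-categories to every $d$-pre-Calabi-Yau morphism, and proved that homotopic morphisms give spans with weakly homotopic legs. We turn this implication into a classification. In characteristic zero, and when the target has cohomology of finite type, homotopy classes of pre-Calabi-Yau morphisms are in bijection with equivalence classes of Lagrangian spans. Moreover, the space of homotopies between two morphisms is weakly equivalent to the space of equivalences between their spans. In particular, two morphisms are homotopic if and only if their spans are related by a homotopy that preserves the zero sections and has vanishing flux. Examples show that neither condition can be removed.

**Keywords:** pre-Calabi-Yau categories, $A_\infty$-categories, Lagrangian correspondences, cyclic cohomology, homotopies

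## 1. Introduction

Pre-Calabi-Yau structures are noncommutative analogues of shifted Poisson structures. By work of M. Kontsevich, A. Takeda and Y. Vlassopoulos [KTV], a $d$-pre-Calabi-Yau structure on a graded quiver $\mathcal A$ gives a cyclic $A_\infty$-structure on $\widehat{\mathcal A}=\mathcal A\oplus\mathcal A^*[d-1]$ having $\mathcal A$ as a subcategory. Morphisms of such structures were defined in [KTV] and [LV].

Extending a construction of D. Fernández and E. Herscovich [FH], M. Boucrot [B23] associated with a pre-Calabi-Yau morphism $F:\mathcal A\to\mathcal B$ an $A_\infty$-category $\mathcal L_F$, with underlying quiver $\mathcal A\oplus\mathcal B^*[d-1]$, and a span
$$\mathcal P(F)=\Big(\widehat{\mathcal A}\xleftarrow{\ \varphi_F\ }\mathcal L_F\xrightarrow{\ \psi_F\ }\widehat{\mathcal B}\Big).$$
She later defined homotopies of pre-Calabi-Yau morphisms and obtained the following result.

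**Theorem 1** ([B24, Theorem 2]). *If $F$ and $G$ are homotopic, then $\varphi_F$ is weakly homotopic to $\varphi_G$, and $\psi_F$ is weakly homotopic to $\psi_G$.*

Along a weak homotopy the $A_\infty$-structures may vary, and the statement treats the two legs separately. It leaves open whether the span determines the homotopy class of the morphism, and which spans arise. E. Hoffbeck, J. Leray and B. Vallette [HLV] have since constructed mapping spaces for homotopy gebras over properads, and shown that their components compute the localisation at quasi-isomorphisms. These results concern the source of $\mathcal P$, and to our knowledge both questions have remained open.

To answer them we keep track of two further structures. The first consists of the subcategories $\mathcal A\subset\mathcal L_F$, $\mathcal A\subset\widehat{\mathcal A}$ and $\mathcal B\subset\widehat{\mathcal B}$, which play the role of zero sections. Morphisms and homotopies preserving them are called *relative*. The second consists of the noncommutative symplectic forms $\omega_{\mathcal A}$ and $\omega_{\mathcal B}$. Integrating $\omega_{\mathcal A}-\omega_{\mathcal B}$ along relative homotopies of the two legs gives a cohomology class, their *flux*.

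We work in characteristic zero. We say that $\mathcal B$ is *of finite type* if the cohomologies of its morphism complexes are finite dimensional in each degree, and are either all bounded below or all bounded above. No condition is imposed on $\mathcal A$.

**Theorem 2.** *Let $F,G:\mathcal A\to\mathcal B$ be $d$-pre-Calabi-Yau morphisms that agree on objects. Consider the following conditions.*

1. *$F$ and $G$ are homotopic.*
2. *There is an $A_\infty$-isomorphism $\theta:\mathcal L_F\to\mathcal L_G$, inducing the identity on $\mathcal A$ and on the quotient complexes $\mathcal B^*[d-1]$, and there are relative homotopies $h_{\mathcal A}:\varphi_F\simeq\varphi_G\theta$ and $h_{\mathcal B}:\psi_F\simeq\psi_G\theta$ with $h_{\mathcal A}^*\omega_{\mathcal A}=h_{\mathcal B}^*\omega_{\mathcal B}$.*
3. *There are a relative $A_\infty$-morphism $\theta:\mathcal L_F\to\mathcal L_G$ and relative homotopies $\varphi_F\simeq\varphi_G\theta$ and $\psi_F\simeq\psi_G\theta$ whose flux vanishes.*

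*Then $(1)\Rightarrow(2)\Rightarrow(3)$. If $\mathcal B$ is of finite type, the three conditions are equivalent.*

Condition (2) implies the conclusion of Theorem 1 (Remark 7.3). The implication $(3)\Rightarrow(1)$ follows from our main result, which also describes the image of $\mathcal P$ and all higher homotopies. It concerns *Lagrangian spans* (Definition 6.1). Their middle term is arbitrary, and the two symplectic forms need only agree on it up to a given homotopy.

**Theorem 3.** *Let $\mathcal A$ and $\mathcal B$ be $d$-pre-Calabi-Yau categories, with $\mathcal B$ of finite type, and fix a map between their sets of objects.*

*(a) $\mathcal P$ induces a bijection between homotopy classes of pre-Calabi-Yau morphisms $\mathcal A\to\mathcal B$ and equivalence classes of Lagrangian spans from $\widehat{\mathcal A}$ to $\widehat{\mathcal B}$.*

*(b) For all $F$ and $G$, the space of homotopies from $F$ to $G$ is weakly equivalent to the space of equivalences from $\mathcal P(F)$ to $\mathcal P(G)$.*

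The literal converse of Theorem 1 is false for every $d$ (Example 7.5). For even $d\geq2$ it remains false for relative homotopies if the flux is ignored (Example 7.6). For Hom-finite $\mathcal B$, this second failure can only come from Connes' periodicity operator (Proposition 7.4). The finiteness assumption cannot be deleted from Theorem 3 (Example 7.7).

Several ideas come from commutative geometry. We view pre-Calabi-Yau morphisms as generating functions solving a Hamilton–Jacobi equation. This is the noncommutative form of Th. Voronov's Poisson thick morphisms [V], and similar equations govern homotopies in symplectic field theory [EGH]. Our transversality condition is modelled on the symplectic micromorphisms of A. Cattaneo, B. Dherin and A. Weinstein, who proved that these admit generating functions [CDW]. Isotropy up to homotopy comes from [PTVV], and local generating functions for derived Lagrangians were constructed in [JS].

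The article is organised as follows. Section 2 fixes conventions, and Section 3 recalls the noncommutative Cartan calculus. Section 4 proves the version of the Goldman–Millson theorem that we need. Section 5 rewrites $\mathcal P$ in terms of generating functions. Theorem 3 is proved in Section 6. Theorem 2 and the examples occupy Section 7.

## 2. Notations and conventions

Throughout, $\Bbbk$ is a field of characteristic zero and $d\in\mathbb Z$. The paper [B24] only excludes characteristics $2$ and $3$, but it uses the coefficients $1/n!$ and integration of polynomials. Gradings are cohomological, signs follow the Koszul rule, and duals and products are taken in graded vector spaces.

No units are assumed, and every operation with a single output has at least one input. Pulling $\mathcal B$ back along the fixed map on objects changes neither the morphisms nor the spans under study. We therefore assume that all quivers have the same set of objects $\mathcal O$, and that all morphisms are the identity on it.

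Each space of operations or forms below is a product $C=\prod_iC_i$, indexed by the finite tuples of objects up to rotation. For a commutative dg algebra $(R,d_R)$, or an ideal in one, we put $C_R=\prod_iR\otimes C_i$. Let $\Omega_n$ be the algebra of polynomial forms on the $n$-simplex, so that $\Omega_1=\Bbbk[t,dt]$. Thus homotopies are polynomial in $t$ in each component, as is usual for complete $L_\infty$-algebras.

We use two standard facts [BG, H, G].

* The restriction from $\Omega_n$ to the forms on a horn is surjective with acyclic kernel.
* For a product of complexes $C$, the simplicial vector space of degree $0$ cocycles $Z^0(C_{\Omega_\bullet})$ has $\pi_i\cong H^{-i}(C)$, naturally in $C$.

## 3. A reminder on formal noncommutative geometry

This section recalls standard material from [KS, HL].

For graded quivers $V$ and $V'$, put
$$\mathcal F(V)=\prod_{\bar o}(V^{\otimes\bar o})^*,\qquad C(V,V')=\prod_{\bar o}\operatorname{Hom}\big(V^{\otimes\bar o},{}_{o_0}V'_{o_n}\big).$$
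Here $\bar o=(o_0,\dots,o_n)$ with $n\geq1$, and $V^{\otimes\bar o}={}_{o_0}V_{o_1}\otimes\dots\otimes{}_{o_{n-1}}V_{o_n}$. After choosing bases, $\mathcal F(V)$ is the algebra of possibly infinite sums of composable words in the dual coordinates $z$.

**Definition 3.1.** A **map** $f:V\to V'$ over $R$ is a degree $0$ element of $C(V,V')_R$. It acts by substitution, giving an $R$-linear algebra morphism $f^*:\mathcal F(V')_R\to\mathcal F(V)_R$. A **vector field along $f$** is a homogeneous element of $C(V,V')_R$, regarded as an $f^*$-derivation. A **vector field on $V$** is a vector field along the identity.

Adjoin letters $\delta z$ of degree $|z|+1$. Let $\mathrm{DR}^k(V)$ be the space of sums of closed words of length at least $2$ containing $k$ such letters, modulo signed rotation. The de Rham differential $\delta$ has degree $1$ and commutes with pullbacks.

For a vector field $\xi$ along $f$, let $\iota_\xi$ be the $f^*$-derivation with $\iota_\xi z=0$ and $\iota_\xi\delta z=\xi(z)$. Put
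$$\mathrm{Lie}_\xi=\iota_\xi\delta+(-1)^{|\xi|}\delta\iota_\xi .$$

Suppose that $V$ and $V'$ carry degree $1$ vector fields $Q$ and $Q'$ over $R$. We let them act on forms by Lie derivative, and write $D=d_R+Q$ and $D'=d_R+Q'$.

**Definition 3.2.** The **defect** of a map $f:V\to V'$ is the vector field $\rho(f)=Df^*-f^*D'$ along $f$.

On forms we have $Df^*-f^*D'=\mathrm{Lie}_{\rho(f)}$, as one checks on $z$ and $\delta z$. The definition also gives
$$\rho(gf)=\rho(f)g^*+f^*\rho(g),\tag{3.1}$$
$$D\rho(f)+\rho(f)D'=D^2f^*-f^*D'^2.\tag{3.2}$$

An $A_\infty$-structure over $R$ on a quiver $\mathcal L$ is a degree $1$ vector field on $\mathcal L[1]$ with $D^2=0$. An $A_\infty$-morphism is a map with zero defect. A morphism over $\Omega_1$ is a weak homotopy in the sense of [B24], and it is a homotopy when both structures are defined over $\Bbbk$. We write $\mathcal L$ for $\mathcal L[1]$ inside $C(-,-)$ and $\mathrm{DR}(-)$.

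**Definition 3.3.** A **pair** is a quiver $V$ with a subquiver $V_0$. An element of $C(V,V')$ is **relative** if it sends tensors of elements of $V_0$ into $V'_0$. A form is **relative** if it restricts to zero on $V_0$. An **$A_\infty$-pair** is a pair with a relative $A_\infty$-structure over $\Bbbk$. A relative morphism is a **quasi-isomorphism of pairs** if it induces quasi-isomorphisms on $V_0$ and on $V/V_0$.

We write $C_{\rm rel}$ and $\mathrm{DR}^k_{\rm rel}$ for the relative subspaces, and $\mathcal Z(V)$ for the space of $\delta$-closed relative $2$-forms.

**Lemma 3.4.** *The sequence*
$$0\to\mathrm{DR}^0_{\rm rel}(V)\xrightarrow{\ \delta\ }\mathrm{DR}^1_{\rm rel}(V)\xrightarrow{\ \delta\ }\mathcal Z(V)\to0$$
*is exact.*

*Proof.* The Euler field $E$, given by $E(z)=z$, is relative. The operator $\iota_E\delta+\delta\iota_E$ multiplies a word by its length, which is invertible in $\Bbbk$. ∎

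## 4. Triangular systems of equations

We need the Goldman–Millson theorem in a form that does not require writing down higher brackets. The proof is the tower argument of [H, G, DR].

Let $\mathfrak g=\prod_{w\geq0}\mathfrak g^{(w)}$ be a product of complexes, and call $w$ the weight. The differentials and chain maps in this section respect the product decompositions of Section 2. Write $\bar\partial$ for the total differential of $\mathfrak g_R$. Write $a\equiv_wb$ if $a$ and $b$ agree in weights less than $w$.

**Definition 4.1.** A **triangular system** on $\mathfrak g$ is a family of maps $\kappa:\mathfrak g_R^0\to\mathfrak g_R^1$, natural in $R$, such that for all $w\geq0$:

* (T1) if $z\equiv_wz'$, then $\kappa(z)-\kappa(z')\equiv_{w+1}\bar\partial(z-z')$;
* (T2) if $\kappa(z)\equiv_w0$, then $\bar\partial\kappa(z)\equiv_{w+1}0$.

The solutions of $\kappa=0$ over $\Omega_\bullet$ form a simplicial set $\mathrm{Sol}(\mathfrak g)$.

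A **morphism** $(\mathfrak g,\kappa)\to(\mathfrak g',\kappa')$ is a natural family of maps $f:\mathfrak g_R^0\to\mathfrak g_R'^{\,0}$, together with a weight-preserving chain map $f_1:\mathfrak g\to\mathfrak g'$, such that:

* (T3) if $z\equiv_wz'$, then $f(z)-f(z')\equiv_{w+1}f_1(z-z')$;
* (T4) if $\kappa(z)\equiv_w0$, then $\kappa'(f(z))\equiv_{w+1}f_1\kappa(z)$.

**Proposition 4.2.** *Let $f$ be a morphism of triangular systems.*

*(a) If $f_1$ is surjective, then $\mathrm{Sol}(f)$ is a Kan fibration. In particular, $\mathrm{Sol}(\mathfrak g)$ is a possibly empty Kan complex.*

*(b) If $f_1$ is a quasi-isomorphism, then $\mathrm{Sol}(f)$ is a weak equivalence.*

*Proof.* (a) Let $R=\Omega_n$, and let $R/K$ be the algebra of forms on a horn. A lifting problem consists of solutions $\bar z\in\mathfrak g_{R/K}$ and $z'\in\mathfrak g'_R$ such that $z'$ restricts to $f(\bar z)$.

Suppose that $z\in\mathfrak g^0_R$ solves the lifting problem in weights less than $w$. The maps $R\to R/K$ and $f_1$ are surjective. By (T3), we can therefore change $z^{(w)}$ so that $z$ restricts to $\bar z$ and maps to $z'$ in weight $w$ as well.

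By (T1), (T2) and (T4), the element $\kappa(z)^{(w)}$ is now a cocycle in the acyclic complex $(\ker f_1)^{(w)}_K$. Subtracting a primitive from $z^{(w)}$ solves the problem in weight $w$. Induction gives the lift.

(b) Let $X_w$ and $X'_w$ be the solution spaces of the systems truncated to weights less than $w$. By (a), they form towers of Kan fibrations, with limits $\mathrm{Sol}(\mathfrak g)$ and $\mathrm{Sol}(\mathfrak g')$. It suffices to show that $X_{w+1}\to X'_{w+1}$ induces a weak equivalence on the fibres over each vertex of $X_w$ and its image.

Represent this vertex by $z\in\mathfrak g^0$, and put $c=\kappa(z)^{(w)}$, which is a cocycle. Taking $z$ and $f(z)$ as origins, the map of fibres is
$$f_1:\{u\mid\bar\partial u=-c\}\longrightarrow\{u'\mid\bar\partial u'=-f_1c\},$$
where $u$ and $u'$ have weight $w$ and degree $0$. Since $f_1$ is a quasi-isomorphism, both sides are empty or both have a vertex. In the second case, translation identifies this map with $Z^0(\mathfrak g^{(w)}_{\Omega_\bullet})\to Z^0(\mathfrak g'^{(w)}_{\Omega_\bullet})$, which is a weak equivalence. ∎

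## 5. Pre-Calabi-Yau morphisms as generating functions

From now on, we fix $d$-pre-Calabi-Yau categories $(\mathcal A,M_{\mathcal A})$ and $(\mathcal B,M_{\mathcal B})$.

### 5.1. The Hamilton–Jacobi equation

We first translate the diagrammatic definitions of [KTV, B23, B24]. Both formalisms take their signs from the Koszul rule once the signs of the pairings are chosen, and nothing below depends on this choice.

Let $x,p,y,q$ denote coordinates on $\mathcal A[1]$, $\mathcal A^*[d]$, $\mathcal B[1]$, $\mathcal B^*[d]$ respectively. Put
$$T=\mathcal A[1]\oplus\mathcal B^*[d],\qquad T^\vee=\mathcal A^*[d]\oplus\mathcal B[1],\qquad W=T\oplus T^\vee=\widehat{\mathcal A}[1]\oplus\widehat{\mathcal B}[1].$$
These are pairs, with subquivers defined by $p=q=0$. Let $\pi:W\to T$ be the projection.

The evaluation pairings are cyclic functions $e_{\mathcal A}(x,p)$ and $e_{\mathcal B}(y,q)$ of degree $d+1$. Let $\lambda_{\mathcal A}$ be the part of $\delta e_{\mathcal A}$ containing $\delta x$, and $\lambda_{\mathcal B}$ the part of $\delta e_{\mathcal B}$ containing $\delta y$. Define
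$$\omega_{\mathcal A}=\delta\lambda_{\mathcal A},\qquad\omega_{\mathcal B}=\delta\lambda_{\mathcal B},\qquad\lambda=\lambda_{\mathcal A}-\lambda_{\mathcal B}+\delta e_{\mathcal B},\qquad\omega=\delta\lambda=\omega_{\mathcal A}-\omega_{\mathcal B}.$$
Thus $\lambda$ pairs $p$ with $\delta x$ and $y$ with $\delta q$.

Call a vector field $\xi$ along a map to $W$ *vertical* if it takes values in $T^\vee$. In that case $\iota_\xi\lambda=0$, so
$$\iota_\xi\omega=\mathrm{Lie}_\xi\lambda.\tag{5.1}$$
Along a section of $\pi$, this $1$-form does not depend on the section. It determines $\xi$, because the pairings separate points.

Let $\mathfrak h=\mathrm{Multi}^\bullet_d(\mathcal A,\mathcal B)^{C_{\mathrm{lg}(\bullet)}}[d+1]$, as in [B24]. Its elements are cyclically invariant families of operations with inputs in $\mathcal A[1]$ and with one or more outputs in $\mathcal B[-d]$. Pairing the outputs with $\mathcal B^*[d]$ gives cyclically invariant multilinear forms on $T$. These are the sum over rotations of a unique cyclic function. We thereby identify $\mathfrak h$ with a subspace of $\mathrm{DR}^0_{\rm rel}(T)[d+1]$. It is the whole space when $\mathcal B$ is Hom-finite.

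For $S\in\mathfrak h$, the coefficient of $\delta q$ in $\delta S$ is the given family with one distinguished output, so it takes values in $\mathcal B[1]$. The coefficient of $\delta x$ is the family with one distinguished input, so it takes values in $\mathcal A^*[d]$. Hence there is a unique $\nabla S\in C_{\rm rel}(T,T^\vee)$ with
$$\mathrm{Lie}_{\nabla S}\lambda=(-1)^{|S|}\delta S,\tag{5.2}$$
where $|S|$ is the degree in $\mathfrak h$. The map $\nabla$ is injective by Lemma 3.4.

In the same way, $M_{\mathcal A}$ and $M_{\mathcal B}$ become cyclic functions $H_{\mathcal A}(x,p)$ and $H_{\mathcal B}(y,q)$ of degree $d+2$. The $A_\infty$-structure of $\widehat{\mathcal A}$ is the relative vector field $Q_{\mathcal A}$ with $\iota_{Q_{\mathcal A}}\omega_{\mathcal A}=-\delta H_{\mathcal A}$, and similarly for $\widehat{\mathcal B}$. The product structure $Q_W=Q_{\mathcal A}+Q_{\mathcal B}$ and the function $H=H_{\mathcal B}-H_{\mathcal A}$ satisfy
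$$\iota_{Q_W}\omega=\delta H,\qquad Q_W\omega=0.$$
A morphism to $(W,Q_W)$ is the same as a span between $\widehat{\mathcal A}$ and $\widehat{\mathcal B}$.

**Definition 5.1.** For $S\in\mathfrak h^0_R$, put
$$j_S=(\mathrm{id},\nabla S):T\to W,\qquad Q_S=j_S^*Q_W\pi^*,\qquad\kappa(S)=d_RS+j_S^*H.$$
Let $\mathrm{Map}(\mathcal A,\mathcal B)$ be the simplicial set of solutions of $\kappa(S)=0$ over $\Omega_\bullet$.

The substitution $j_S^*H_{\mathcal A}$ glues a disc labelled $S$ to every output of $M_{\mathcal A}$, so it is the multinecklace composition. The substitution $j_S^*H_{\mathcal B}$ glues such a disc to every input of $M_{\mathcal B}$, so it is the pre composition. Summing over rotations marks a boundary arrow, and each marked diagram occurs once. Thus $j_S^*H$ lies in $\mathfrak h_R$, and it is the Maurer–Cartan expression of the $L_\infty$-algebra that [B24] attaches to fixed structures.

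Consequently, the vertices of $\mathrm{Map}(\mathcal A,\mathcal B)$ are the pre-Calabi-Yau morphisms, and its edges are the homotopies of [B24]. The *space of homotopies* from $F$ to $G$ is the corresponding path space. Finally, $Q_F$ is obtained by performing the same gluings on all but one distinguished arrow. This is the construction of [B23], so
$$\mathcal L_F=(T,Q_F),\qquad j_F=(\varphi_F,\psi_F).$$

**Proposition 5.2.** *For $S\in\mathfrak h_R^0$, equip $T$ with $D_S=d_R+Q_S$. Then*
$$j_S^*\omega=0,\qquad\rho(j_S)=\nabla\kappa(S),\qquad D_S^2=\rho(j_S)Q_W\pi^*.$$
*In particular, if $\kappa(S)=0$, then $Q_S$ is a relative $A_\infty$-structure over $R$ and $j_S$ is a relative $A_\infty$-morphism.*

*Proof.* Write $j=j_S$. By (5.2) we have $j^*\lambda=\delta S$, so $j^*\omega=0$.

The defect $\rho=\rho(j)$ satisfies $\rho\pi^*=0$ by the definition of $Q_S$, so it is vertical. Write $\rho=\rho_R+Q_Sj^*-j^*Q_W$, where $\rho_R=d_Rj^*-j^*d_R$ is also vertical. Using (5.1) twice,
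$$\mathrm{Lie}_\rho\lambda=\mathrm{Lie}_{\rho_R}\lambda+\iota_{Q_S}j^*\omega-j^*\iota_{Q_W}\omega=d_R\delta S-\delta j^*H=-\delta\kappa(S).$$
Hence $\rho=\nabla\kappa(S)$. The last formula is (3.2) composed with $\pi^*$. ∎

### 5.2. Weights

Let $\mathcal L$ be an $A_\infty$-pair, and choose a graded complement $\mathcal L_1$ of $\mathcal L_0$. We assign the following weights to coordinates and to their differentials.

| $y$ | $x$, and coordinates on $\mathcal L_0$ | $p$ | $q$, and coordinates on $\mathcal L_1$ |
|---|---|---|---|
| 1 | 2 | 3 | 4 |

The weight of an operation is the total weight of its inputs minus the weight of its output. The weight of a cyclic word is the total weight of its letters minus $5$. The following facts are read off from the table.

* The spaces $\mathfrak h$, $\mathrm{DR}^k_{\rm rel}(\mathcal L)$ and $C_{\rm rel}(\mathcal L,T^\vee)$ lie in positive weights. The forms $\lambda$ and $\omega$ have weight $0$.
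* The spaces $C_{\rm rel}(\mathcal L,T)$ and $C_{\rm rel}(\mathcal L,W)$ lie in nonnegative weights. Their common weight $0$ part consists of the pairs of linear maps $\mathcal L_0\to\mathcal A$ and $\mathcal L_1\to\mathcal B^*[d-1]$.
* Each of $Q_{\mathcal L}$, $Q_W$ and $Q_S$ is a linear differential $\partial$ plus terms of positive weight. On $\mathcal L$, it is the differential of $\mathcal L_0\oplus\mathcal L/\mathcal L_0$. On $W$, it preserves the four summands and the pairings, so $\partial\lambda=0$. On $T$, it does not depend on $S$.

We give all spaces of operations and forms the differential induced by $\partial$. By (5.2), $\nabla$ is then a weight-preserving chain map.

Let $\phi:\mathcal L\to T\subset W$ be a chain map of weight $0$. Taking Lie derivatives along $\phi$, define the complex
$$\mathfrak c_\phi=C_{\rm rel}(\mathcal L,W)^{(>0)}\oplus\mathcal Z(\mathcal L)[d+2],\qquad(\xi,\eta)\longmapsto(\partial\xi,\ \mathrm{Lie}_\xi\omega-\partial\eta).$$
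It is a shifted mapping cone, and we identify $(\mathfrak c_\phi)_R$ with the corresponding cone over $R$.

**Lemma 5.3.** *The following are triangular systems:*

*(a) $S\mapsto\kappa(S)$ on $\mathfrak h$;*

*(b) $(S,\theta)\mapsto(\kappa(S),\rho(\theta))$ on $\mathfrak h\oplus C_{\rm rel}(\mathcal L,T)$, where $T$ carries $Q_S$;*

*(c) $j\mapsto\rho(j)$ on $C_{\rm rel}(\mathcal L,W)$;*

*(d) $(j-\phi,\eta)\mapsto(\rho(j),\,j^*\omega-D\eta)$ on $\mathfrak c_\phi$.*

*Proof.* On a coordinate $z$ of the target, the defect of a map $f$ is
$$\rho(f)z=Df^*z-f^*\partial z-f^*(Q'-\partial)z.$$
Here $\partial z$ is linear and $Q'-\partial$ raises weights. For maps of nonnegative weight, it follows that
$$f\equiv_wg\quad\Longrightarrow\quad\rho(f)-\rho(g)\equiv_{w+1}\bar\partial(f-g).\tag{5.3}$$
This remains true if the vector fields used for $f$ and for $g$ differ in weights greater than $w$.

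If $S\equiv_wS'$, then
$$Q_S-Q_{S'}=(j_S^*-j_{S'}^*)(Q_W-\partial)\pi^*\equiv_{w+1}0.$$
So (5.3) and the identity $\rho(j_S)=\nabla\kappa(S)$ give (T1) in cases (a), (b) and (c).

If $\kappa(S)\equiv_w0$, then Proposition 5.2 and the verticality of $\rho(j_S)$ give
$$D_S^2=\rho(j_S)(Q_W-\partial)\pi^*\equiv_{w+1}0.$$
The weight $w$ part of (3.2), applied to $j_S$, to $\theta$ and to $j$, now gives (T2) in these three cases.

It remains to treat the second component in (d). If $j\equiv_wj'$ and both have weight $0$ part $\phi$, then $j^*\omega-j'^*\omega\equiv_{w+1}\mathrm{Lie}_{j-j'}\omega$, computed along $\phi$. This gives (T1). The weight $w$ part of the identity $D(j^*\omega-D\eta)=\mathrm{Lie}_{\rho(j)}\omega$ gives (T2). ∎

## 6. From pre-Calabi-Yau morphisms to Lagrangian spans

In this section we define Lagrangian spans and prove Theorem 3.

**Definition 6.1.** A **Lagrangian span** from $\widehat{\mathcal A}$ to $\widehat{\mathcal B}$ is a triple $\Lambda=(\mathcal L,j,\eta)$ consisting of an $A_\infty$-pair $\mathcal L$, a relative $A_\infty$-morphism $j=(\varphi,\psi):\mathcal L\to W$, and a form $\eta\in\mathcal Z(\mathcal L)$ of degree $d+2$. We require:

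* (isotropy) $\varphi^*\omega_{\mathcal A}-\psi^*\omega_{\mathcal B}=Q_{\mathcal L}\eta$;
* (transversality) $\varphi$ induces a quasi-isomorphism $\mathcal L_0\to\mathcal A$, and $\psi$ induces a quasi-isomorphism $\mathcal L/\mathcal L_0\to\widehat{\mathcal B}/\mathcal B$.

Transversality says that $j^{(0)}:\mathcal L\to T$ is a quasi-isomorphism for $\partial$. By Proposition 5.2, $\mathcal P(F)=(\mathcal L_F,j_F,0)$ is a Lagrangian span.

For a fixed $A_\infty$-pair $\mathcal L$, let $\mathrm{Lag}(\mathcal L)$ be the simplicial set of pairs $(j,\eta)$ as above, with coefficients in $\Omega_\bullet$, that satisfy $\rho(j)=0$ and $j^*\omega=D\eta$ and have transversal vertices. Let $\mathrm{Qis}(\mathcal L,\mathcal L')$ be the simplicial set of relative morphisms over $\Omega_\bullet$ whose vertices are quasi-isomorphisms of pairs. Homotopic chain maps agree in cohomology, so these conditions on vertices select unions of connected components.

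**Definition 6.2.** Let $\Lambda=(\mathcal L,j,\eta)$ and $\Lambda'=(\mathcal L',j',\eta')$ be Lagrangian spans. The **space of equivalences** $\mathrm{Eq}(\Lambda,\Lambda')$ is the homotopy fibre over $(j,\eta)$ of
$$\mathrm{Qis}(\mathcal L,\mathcal L')\to\mathrm{Lag}(\mathcal L),\qquad\theta\mapsto(j'\theta,\theta^*\eta').$$
Thus an **equivalence** is a quasi-isomorphism of pairs $\theta$, together with a path from $(j,\eta)$ to $(j'\theta,\theta^*\eta')$. Two spans are **equivalent** if a zigzag of equivalences connects them.

Let $\Gamma(\mathcal L)$ be the simplicial set of solutions $(S,\theta)$ of the system in Lemma 5.3(b) such that $\theta^{(0)}$ is a quasi-isomorphism at the vertices. By Proposition 4.2(a), the projection
$$\Gamma(\mathcal L)\to\mathrm{Map}(\mathcal A,\mathcal B)\tag{6.1}$$
is a Kan fibration. Its fibre over $G$ is $\mathrm{Qis}(\mathcal L,\mathcal L_G)$.

**Theorem 6.3.** *If $\mathcal B$ is of finite type, then for every $A_\infty$-pair $\mathcal L$ the map*
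$$\Pi:\Gamma(\mathcal L)\to\mathrm{Lag}(\mathcal L),\qquad(S,\theta)\mapsto(j_S\theta,0),$$
*is a weak equivalence of Kan complexes.*

*Proof.* **Step 1: fixing the weight $0$ part.** Let $\mathrm{Lin}(\mathcal L)$ be the union of the components of $Z^0\big(C_{\rm rel}(\mathcal L,T)^{(0)}_{\Omega_\bullet}\big)$ whose vertices are quasi-isomorphisms. Taking weight $0$ parts maps both sides of $\Pi$ to $\mathrm{Lin}(\mathcal L)$, and $\Pi$ commutes with these maps.

Both maps are Kan fibrations. For $\Gamma(\mathcal L)$, this is Proposition 4.2(a). For $\mathrm{Lag}(\mathcal L)$, the same proposition and Lemma 5.3(c) let us extend $j$ from a horn to the simplex, with prescribed weight $0$ part. Extend $\eta$ arbitrarily. Then $j^*\omega-D\eta$ is a $D$-cocycle in $\mathcal Z(\mathcal L)_K$, where $K$ is the ideal of forms vanishing on the horn. A contraction of $K$ contracts this complex, so $\eta$ can be corrected.

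It therefore suffices to compare the fibres over each vertex $\phi$ of $\mathrm{Lin}(\mathcal L)$.

**Step 2: linearisation.** The two fibres are the solution spaces of the triangular systems on $\mathfrak h\oplus C_{\rm rel}(\mathcal L,T)^{(>0)}$ and on $\mathfrak c_\phi$ given by Lemma 5.3(b) and (d). We claim that $\Pi$ is a morphism between them, with
$$\Pi_1(S,\xi)=(\xi+\phi^*\nabla S,\ 0).$$

Since $\phi^*$ kills $p$ and $y$, we have $\mathrm{Lie}_\xi\omega=0$ for $\xi$ with values in $T$. We also have $\mathrm{Lie}_{\phi^*\nabla S}\,\omega=\pm\delta\phi^*\delta S=0$. Hence $\Pi_1$ is a chain map.

The components of $j_S\theta$ are $\theta$ and $\theta^*\nabla S$, and $S$ has positive weight. This gives (T3). If $(\kappa(S),\rho(\theta))\equiv_w0$, then (3.1) and Proposition 5.2 give
$$\rho(j_S\theta)=\rho(\theta)j_S^*+\theta^*\nabla\kappa(S)\equiv_{w+1}\rho(\theta)+\phi^*\nabla\kappa(S).$$
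Together with $(j_S\theta)^*\omega=0$, this is (T4).

**Step 3: $\Pi_1$ is a quasi-isomorphism.** The complex $C_{\rm rel}(\mathcal L,T)^{(>0)}$ is a direct summand on both sides, and $\Pi_1$ is the identity on it. It remains to show that the top row of the following diagram has acyclic total complex:
$$\begin{array}{ccccc}
\mathfrak h&\xrightarrow{\ \phi^*\nabla\ }&C_{\rm rel}(\mathcal L,T^\vee)&\xrightarrow{\ \xi\mapsto\mathrm{Lie}_\xi\omega\ }&\mathcal Z(\mathcal L)\\[3pt]
\big\downarrow{\scriptstyle\phi^*}&&\big\downarrow{\scriptstyle\sigma}&&\big\Vert\\[3pt]
\mathrm{DR}^0_{\rm rel}(\mathcal L)&\xrightarrow{\ \pm\delta\ }&\mathrm{DR}^1_{\rm rel}(\mathcal L)&\xrightarrow{\ \pm\delta\ }&\mathcal Z(\mathcal L).
\end{array}$$
Here $\sigma(\xi)=\mathrm{Lie}_\xi\lambda$, shifts are omitted, and the sign is $(-1)^i$ in degree $i$ of the top row. The diagram commutes by (5.2), and its bottom row is short exact by Lemma 3.4. It suffices to prove that the first two vertical maps are quasi-isomorphisms.

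Let $B_1,\dots,B_n$ be morphism complexes of $\mathcal B$. By the finite type assumption, only finitely many finite dimensional terms contribute to each degree of $H(B_1)\otimes\dots\otimes H(B_n)$. The Künneth formula then shows that
$$B_1\otimes\dots\otimes B_n\longrightarrow(B_1^*\otimes\dots\otimes B_n^*)^*\tag{6.2}$$
is a quasi-isomorphism.

The inclusion of $\mathfrak h$ in $\mathrm{DR}^0_{\rm rel}(T)$ is obtained from the maps (6.2) by applying functors $\operatorname{Hom}(U,-)$, products, and invariants of finite cyclic groups. All these functors are exact. Likewise, $\phi^*:\mathrm{DR}^0_{\rm rel}(T)\to\mathrm{DR}^0_{\rm rel}(\mathcal L)$ is obtained from the two components of $\phi$ by tensor products, duals, products and cyclic coinvariants. So the first vertical map is a quasi-isomorphism.

Every $1$-form can be written uniquely with its letter $\delta z$ in last position. Up to shifts, $\sigma$ is therefore a product of maps
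$$\operatorname{Hom}(U,\mathcal A^*)\to\operatorname{Hom}(U,\mathcal L_0^*),\qquad\operatorname{Hom}(U,\mathcal B)\to\operatorname{Hom}(U,\mathcal L_1^*).$$
Here $U$ runs over the nonempty composable tensor products of morphism complexes of $\mathcal L_0$ and $\mathcal L_1$. In the first case, $U$ must contain a factor from $\mathcal L_1$. These maps are induced by $\mathcal A^*\to\mathcal L_0^*$ and by $\mathcal B\to\mathcal B^{**}\to\mathcal L_1^*$. They are quasi-isomorphisms by the choice of $\phi$ and by (6.2) with $n=1$.

Thus $\Pi_1$ is a quasi-isomorphism, and Proposition 4.2(b) finishes the proof. ∎

*Proof of Theorem 3.* Let $\Lambda=(\mathcal L,j,\eta)$ be a Lagrangian span, and put
$$E(\Lambda)=\big\{(g,\gamma)\in\Gamma(\mathcal L)\times\mathrm{Lag}(\mathcal L)^{\Delta^1}\ \big|\ \gamma(0)=(j,\eta),\ \gamma(1)=\Pi(g)\big\}.$$
This is a homotopy fibre of $\Pi$, so it is nonempty and contractible by Theorem 6.3. Its projection to $\Gamma(\mathcal L)$ is a Kan fibration. Composing with (6.1) gives a Kan fibration
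$$E(\Lambda)\to\mathrm{Map}(\mathcal A,\mathcal B),$$
whose fibre over $G$ is $\mathrm{Eq}(\Lambda,\mathcal P(G))$.

Its image is exactly one connected component. For any vertex $F$ of this component, contractibility shows that the fibration is fibre homotopy equivalent to the path fibration based at $F$. Hence
$$\mathrm{Eq}(\Lambda,\mathcal P(G))\simeq\{\text{paths from }F\text{ to }G\text{ in }\mathrm{Map}(\mathcal A,\mathcal B)\}.$$
For $\Lambda=\mathcal P(F)$, the identity equivalence lies over $F$. This proves (b).

We have also shown that every $\Lambda$ admits an equivalence to some $\mathcal P(F)$, with $F$ unique up to homotopy. An equivalence $\Lambda\to\Lambda'$ and an equivalence $\Lambda'\to\mathcal P(F)$ give one from $\Lambda$ to $\mathcal P(F)$: pull the second path back to $\mathrm{Lag}(\mathcal L)$ and concatenate. So the homotopy class of $F$ depends only on the equivalence class of $\Lambda$. This assignment is inverse to $\mathcal P$, which proves (a). ∎

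## 7. From homotopic spans to homotopic pre-Calabi-Yau morphisms

### 7.1. The flux

Let $F$ and $G$ be pre-Calabi-Yau morphisms, and let $\theta:\mathcal L_F\to\mathcal L_G$ be a relative $A_\infty$-morphism. Let $h=(h_{\mathcal A},h_{\mathcal B})$ be a relative homotopy from $j_F$ to $j_G\theta$. The form $h^*\omega=a(t)+dt\,b(t)$ is $D$-closed, and $a(0)=a(1)=0$ by Proposition 5.2. Hence $\int_0^1b(t)\,dt$ is $Q_F$-closed.

**Definition 7.1.** The **flux** of $h$ is the class
$$\mathrm{flux}(h)=\Big[\int_0^1b(t)\,dt\Big]\in H^{d+2}\big(\mathcal Z(\mathcal L_F),Q_F\big).$$

**Lemma 7.2.** *Let $\eta\in\mathcal Z(\mathcal L_F)$ be a cocycle representing $-\mathrm{flux}(h)$. Then $(\theta,h)$ extends to an equivalence from $(\mathcal L_F,j_F,\eta)$ to $\mathcal P(G)$.*

*Proof.* The weight $0$ part of $h$ is a homotopy from the identity to $\theta^{(0)}$. So $\theta$ is a quasi-isomorphism of pairs.

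Let $K\subset\Omega_1$ be the ideal of forms vanishing at both endpoints. Integration $K\to\Bbbk[-1]$ is a homotopy equivalence. The cocycle $h^*\omega+dt\,\eta$ of $\mathcal Z(\mathcal L_F)_K$ has exact integral, so it equals $D\eta'$ for some $\eta'\in\mathcal Z(\mathcal L_F)_K$. Then $(h,(1-t)\eta+\eta')$ is a path from $(j_F,\eta)$ to $(j_G\theta,0)$. ∎

*Proof of Theorem 2.* $(1)\Rightarrow(2)$. Let $S\in\mathfrak h^0_{\Omega_1}$ be a homotopy from $F$ to $G$, and write $Q_S=Q(t)+dt\,\zeta(t)$. The vector field $\zeta(t)$ has positive weight. It vanishes on $\mathcal A$, since $Q_S$ restricts there to the fixed $A_\infty$-structure of $\mathcal A$.

By induction on the weight, integrating a polynomial in each component, we find a unique map $\Theta:T\to T$ over $\Bbbk[t]$ with
$$\frac{d}{dt}\Theta^*=\Theta^*\zeta(t),\qquad\Theta(0)=\mathrm{id}.$$
It restricts to the identity of $\mathcal A$. Its weight $0$ part is the identity, so it is invertible.

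The differential equation says that $\Theta^*D_S(\Theta^*)^{-1}=d_R+Q'(t)$, where $Q'(t)$ has no $dt$ term. This operator squares to zero by Proposition 5.2. Hence $Q'(t)$ is constant, and so it equals $Q_F$.

Thus $\theta=\Theta(1)$ is an isomorphism $\mathcal L_F\to\mathcal L_G$, and $h=j_S\Theta$ is a relative homotopy from $j_F$ to $j_G\theta$. Finally, $h^*\omega=\Theta^*j_S^*\omega=0$.

$(2)\Rightarrow(3)$. This follows from the definition of the flux.

$(3)\Rightarrow(1)$. Lemma 7.2 with $\eta=0$ gives an equivalence $\mathcal P(F)\to\mathcal P(G)$. When $\mathcal B$ is of finite type, Theorem 3 shows that $F$ and $G$ are homotopic. ∎

**Remark 7.3.** Under condition (2), the map $\theta_t=(1-t)\,\mathrm{id}+t\theta$ is invertible over $\Omega_1$, since its weight $0$ part is the identity. Transport $d_R+Q_F$ along it. Then $h\theta_t^{-1}$ is a weak homotopy from $j_F$ to $j_G$. This recovers Theorem 1, with a single family of structures on the middle term serving both legs.

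We next give a case in which the flux can be ignored. With the differential $Q_F$, the complexes $\mathrm{DR}^0_{\rm rel}(\mathcal L_F)$ and $\mathrm{DR}^1_{\rm rel}(\mathcal L_F)$ consist of relative cyclic and Hochschild cochains with at least two arguments. Lemma 3.4 gives the corresponding version of Connes' exact sequence, whose connecting map plays the role of the periodicity operator.

**Proposition 7.4.** *Suppose that $\mathcal B$ is Hom-finite and that the connecting map*
$$H^{d+2}\big(\mathcal Z(\mathcal L_F),Q_F\big)\to H^{d+1}\big(\mathrm{DR}^0_{\rm rel}(\mathcal L_F),Q_F\big)$$
*vanishes. Then the flux condition can be omitted from condition (3) of Theorem 2.*

*Proof.* Write $j=j_F$ and $Q=Q_F$. We first show that every class is the flux of a relative homotopy from $j$ to $j\theta'$, for some automorphism $\theta'$ of $\mathcal L_F$.

Let $\alpha\in\mathrm{DR}^1_{\rm rel}(\mathcal L_F)$ be a $Q$-cocycle of degree $d+1$. Since $\mathcal B$ is Hom-finite, $\alpha=\iota_\xi\omega$ for a unique relative vertical field $\xi$ along $j$, of degree $-1$. Put $\mu=Q\xi+\xi Q_W$ and $\zeta=\mu\pi^*$. Checking on generators gives $\iota_\mu=Q\iota_\xi-\iota_\xi Q_W$, so $\iota_\mu\omega=0$. Also $\iota_{\zeta j^*}\omega=\iota_\zeta j^*\omega=0$. Since $\mu-\zeta j^*$ is vertical, it follows that $\mu=\zeta j^*$. The identity $Q\mu=\mu Q_W$ then gives $[Q,\zeta]=0$.

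The field $\zeta$ has positive weight, so we can define $h'^*=e^{t\zeta}(j^*+dt\,\xi)$. Its defect is $dt\,e^{t\zeta}(\zeta j^*-\mu)=0$. Thus $h'$ is a homotopy from $j$ to $j\theta'$, where $\theta'^*=e^\zeta$, and
$$\mathrm{flux}(h')=-[\delta N(\alpha)],\qquad N(\alpha)=\int_0^1e^{t\,\mathrm{Lie}_\zeta}\alpha\,dt.$$

The map $N$ preserves $Q$-cocycles. If $\alpha\equiv_w\alpha'$, then $N(\alpha)-N(\alpha')\equiv_{w+1}\alpha-\alpha'$. By successive approximation, $N$ is therefore a bijection on the cocycles of degree $d+1$. By hypothesis, every class in $H^{d+2}(\mathcal Z(\mathcal L_F),Q)$ is represented by $\delta$ of such a cocycle. This proves the claim.

Given $(\theta,h)$ as in (3), with arbitrary flux, choose $h'$ with the same flux. Let $\eta$ represent $-\mathrm{flux}(h)$. By Lemma 7.2, the span $(\mathcal L_F,j_F,\eta)$ is equivalent to both $\mathcal P(F)$ and $\mathcal P(G)$. Theorem 3 shows that $F$ and $G$ are homotopic. ∎

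### 7.2. Three counterexamples

All quivers in this subsection have one object.

**Example 7.5 (the homotopies must be relative).** Let $d$ be arbitrary. Let $\mathcal A$ have coordinates $x_1,x_2,x_3$ of degrees $0,d,0$, with dual coordinates $p_1,p_2,p_3$, and put $H_{\mathcal A}=p_1p_2$. The field $Q_{\mathcal A}$ sends $x_1$ to $\pm p_2$ and $x_2$ to $\pm p_1$, and kills the other coordinates, so it squares to zero. Let $\mathcal B$ have one coordinate $y$ of degree $0$, and put $H_{\mathcal B}=0$.

For a sign $\varepsilon$, consider the cyclic function
$$S=q(x_1+tx_3)+\varepsilon\,dt\,x_3x_2.$$
It is not relative. Since the quivers are finite dimensional, Definition 5.1 and the three identities of Proposition 5.2 still apply to it. We have $j_S^*p_1=\pm q$ and $j_S^*p_2=\pm\varepsilon\,dt\,x_3$. Hence $\kappa(S)=(1\pm\varepsilon)\,dt\,qx_3$, and we choose $\varepsilon$ so that this vanishes.

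It follows that $F=qx_1$ and $G=q(x_1+x_3)$ are pre-Calabi-Yau morphisms, and that $j_S$ is a weak homotopy between the legs of their spans. The $dt$ component of $Q_S$ is the nilpotent linear field $x_1\mapsto\pm x_3$. Integrating it as in the proof of Theorem 2 gives an isomorphism $\theta$ and a homotopy $h:j_F\simeq j_G\theta$ with $h^*\omega=0$.

However, $F$ and $G$ are not homotopic. Indeed, $\partial=0$ and $\kappa(0)=0$, so (T1) shows that homotopic morphisms have the same weight $1$ part. The morphisms $F$ and $G$ are distinct and have weight $1$. In particular, the converse of Theorem 1 fails.

**Example 7.6 (the flux must vanish).** Let $d\geq2$ be even. Let $\mathcal A$ be any $A_\infty$-algebra, regarded as a pre-Calabi-Yau algebra with no operations having several outputs. Let $\mathcal B$ be one dimensional, with $|y|=d$, $|q|=1$, $e_{\mathcal B}=qy$ and $H_{\mathcal B}=q^2y$. Then
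$$Q_{\mathcal B}q=q^2,\qquad Q_{\mathcal B}y=qy-yq,$$
and this field squares to zero.

Since $q$ is odd, its even powers vanish as cyclic words, while $\delta(q^{d+1})=(d+1)\,\delta q\,q^d\neq0$. For $c\in\Bbbk$, put $F_c=\frac{c}{d+1}q^{d+1}$. Then $j_{F_c}^*p=0$ and $j_{F_c}^*y=cq^d$, so $\kappa(F_c)=cq^{d+2}=0$. Hence $F_c$ is a pre-Calabi-Yau morphism.

These morphisms are pairwise non-homotopic. To see this, let $S$ be any homotopy and set $x=0$. For degree reasons, and because the cyclic word $q^d$ vanishes, $S$ becomes $a(t)q^{d+1}$. Every word of $H_{\mathcal A}$ contains an $x$. So the equation $\kappa(S)=0$ becomes $a'(t)\,dt\,q^{d+1}=0$, and $a$ is constant.

On the other hand, neither $\mathcal L_{F_c}$ nor $\varphi_{F_c}$ depends on $c$. Define a relative map to $\widehat{\mathcal B}$ over $\Omega_1$ by
$$h_{\mathcal B}^*q=q,\qquad h_{\mathcal B}^*y=c\,(t\,q^d-dt\,q^{d-1}).$$
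In $\mathcal F(T)$ we have $Q_{F_c}(q^d)=0$ and $Q_{F_c}(q^{d-1})=q^d$. Therefore
$$Dh_{\mathcal B}^*y=2c\,dt\,q^d=h_{\mathcal B}^*(qy-yq),$$
and $h_{\mathcal B}$ is a relative homotopy from $\psi_{F_0}$ to $\psi_{F_c}$.

We obtain infinitely many homotopy classes of morphisms whose spans are related by relative homotopies with $\theta=\mathrm{id}$. They reflect the fact that the algebra $\Bbbk$ has nonzero cyclic cohomology, but zero Hochschild cohomology, in degree $d$.

**Example 7.7 (a finiteness condition is needed).** Let $\mathcal A=0$, and let $\mathcal B$ be one dimensional in every degree, with $H_{\mathcal B}=0$. Write $q_i$ for the coordinate of degree $i$ on $\mathcal B^*[d]$, and put
$$S=\sum_{2i>d+1}q_i\,q_{d+1-i}.$$
Then $\delta S=j^*\lambda$ for a linear section $j$ of $\pi$, so $(T,j,0)$ is a Lagrangian span.

All the $A_\infty$-structures vanish, so homotopic maps $T\to W$ are equal. An equivalence from this span to some $\mathcal P(F)$ would therefore give $j=j_F\theta$. This forces $\theta=\mathrm{id}$ and $S=F$. But $S\notin\mathfrak h$, since elements of $\mathcal B\otimes\mathcal B$ are finite sums of pure tensors.

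A zigzag does not help. Equivalences preserve the image of $H(\mathcal L)\to H(W)=W$. For $\mathcal P(F)$ this image is the graph of the linear part of $\nabla F$, so the quadratic part of $F$ would again equal $S$. Hence Theorem 3(a) fails for this $\mathcal B$.
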